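\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calF}{\mathcal F}
\newcommand{\oP}{\overline{\mathcal P}}
\newcommand{\BB}{(\mathcal D/\Gamma_d)^*}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\tL}{\widetilde\Lambda}
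\newcommand{\II}{\mathrm{II}}

\title[The boundary for $K3$ pairs of arbitrary degree]{The boundary of the KSBA compactification for $K3$ pairs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\oP_d$ be the KSBA compactification of the moduli space of pairs $(X,H)$, where $X$ is a $K3$ surface and $H$ is an ample divisor of degree $d$. Laza proved that $\oP_2$ has six boundary components, all of Type II, and that it maps to the Baily--Borel compactification. We classify the Type II boundary components in every degree. We show that Type III components exist exactly when $d\ge4$, that they have codimension at most four, and that their number grows exponentially with $d$. In degree four there are seventeen boundary components, which we list. Finally, the map to the Baily--Borel compactification extends continuously to $\oP_d$ only for $d=2,4,6,10$.
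\end{abstract}

\maketitle

\section*{Introduction}

A degenerating family of polarized $K3$ surfaces has no preferred limit, but it acquires one once a divisor in the polarization is chosen. Let $\calF_d$ be the moduli space of primitively polarized $K3$ surfaces of degree $d=2g-2$, with ADE singularities allowed. Let $\calP_d\to\calF_d$ be the $\bP^g$-fibration of pairs $(X,H)$ with $H$ in the polarization. The stable pairs $(X,\epsilon H)$ of Koll\'ar, Shepherd-Barron and Alexeev give a modular compactification $\oP_d$ of dimension $g+19$ (see \cite{La,KX}). By a \emph{boundary component} we mean an irreducible component of $\oP_d\setminus\calP_d$. It is of Type II or Type III according to the Kulikov type of its general point.

The main theorem of Laza \cite{La} says that $\oP_2$ has six boundary components, all of Type II, and that $\oP_2$ maps to the Baily--Borel compactification of $\calF_2$. Laza expected a map $\oP_d\to\BB$ to the Baily--Borel compactification in every degree. He also raised the possibility that, for large $d$, some Type III pairs are not limits of Type II pairs \cite[Rem.~7.2]{La}. We determine what becomes of his theorem in higher degree.

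\begin{mainthm}
Let $d=2g-2\ge2$.
\begin{enumerate}
\item The Type II boundary components of $\oP_d$ are in bijection with the numerical types of degree $d$ (Def.~\ref{deftype}). Their general members and dimensions are given in Table~\ref{table1}.
\item Type III boundary components exist if and only if $d\ge4$. Each has codimension at most $4$.
\item The space $\oP_4$ has exactly seventeen boundary components, of dimensions
$$4,\ 5,\ 6,\ 9,\ 10,\ 12,\ 13,\ 13,\ 13,\ 14,\ 15,\ 16,\ 18,\ 21,\ 21,\ 21,\ 21.$$
They are listed in Table~\ref{table2}. Two of the four divisors are of Type III.
\item There are constants $C_2>C_1>1$ such that, for large $d$, the space $\oP_d$ has at least $C_1^d$ boundary divisors and at most $C_2^d$ boundary components.
\item The forgetful map $\calP_d\to\calF_d$ extends to a continuous map $\oP_d\to\BB$ if and only if $d\in\{2,4,6,10\}$.
\end{enumerate}
\end{mainthm}

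\begin{table}[htb]
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
&General surface $X$&Conditions&Dimension\\ \hline\hline
A&$V_1\cup_EV_2$&$n_1+n_2=d$, $b_1=b_2$,&$g+19-\max(m,1)$\\
&&$m:=k_1+k_2\ge0$&\\ \hline
B&$V$ with $E$ contracted&$n=d$, $b=0$, $k\ge-9$&$g+9-k$\\ \hline
C&$V$ with $E$ folded onto $\bP^1$&$n=d$, $b>0$, $k\ge-8$&$g+10-k$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The Type II boundary components of $\oP_d$}\label{table1}
\end{table}

\begin{remintro}
In Table~\ref{table1}, $V$ is a rational surface with a smooth anticanonical curve $E$ and a polarization $L$, and $(n,b,k)=(L^2,L.E,K_V^2)$. The triple is recorded by a \emph{symbol} (Def.~\ref{defsymbol}). The symbol $(a;m_1,\dots,m_r)$ denotes plane curves of degree $a$ with the given multiplicities, and $[p,q]$ is a bidegree on $\bP^1\times\bP^1$. For $d=2$ the table returns Laza's six components. In Table~\ref{table2}, $dP_i$ is a del Pezzo surface of degree $i$ with the indicated singularities, polarized by $-K$.
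\end{remintro}

\begin{table}[htb]
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c||l|c||l|c|}
\hline
Type II, A&dim&Type II, B&dim&Type II, C&dim\\ \hline\hline
$(3;1^8)\cup(4;2,1^9)$&21&$(5;3,1^{12})$&16&$(4;2,1^8)$&13\\
$(3;1^8)\cup(6;2^8,1)$&21&$(4;1^{12})$&15&$(6;2^8)$&12\\
$(3;1^7)\cup(3;1^7)$&18&$(6;2^7,1^4)$&14&$(3;1^5)$&9\\
$(1)\cup(3;1^6)$&10&$(7;3,2^9)$&13&$[2,1]$&5\\
$[1,1]\cup[1,1]$&6&$(9;3^8,2,1)$&13&$(2)$&4\\ \hline\hline
\multicolumn{5}{|l|}{Type III:\quad $dP_1(A_1)\cup dP_2(2A_1)\cup dP_1(A_1)$}&21\\
\multicolumn{5}{|l|}{Type III:\quad $dP_1\cup dP_2(2A_1)\cup dP_1(A_2)$}&21\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The boundary components of $\oP_4$}\label{table2}
\end{table}

Our approach uses Kulikov models in place of GIT. Part (1) reduces to models with two components. The failure in part (5) occurs because a component that is contracted in the stable model can be either $\bF_0$ or $\bF_1$, and the two choices lead to different Baily--Borel boundary curves. In particular, $\oP_d$ is not normal for $d=8$ or $d\ge12$. The main point in Type III is that a slice transverse to a component is finite over an isolated cusp of a Noether--Lefschetz locus. This forces an indefinite quadratic form to be anisotropic, and Meyer's theorem bounds its rank. In degree four only two configurations survive, and we settle them by integral affine geometry.

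Since \cite{La}, most progress has concerned compactifications of $\calF_d$ defined by a canonical choice of divisor; see Alexeev--Engel--Thompson \cite{AET} and Alexeev--Engel \cite{AE}. The description of strata by period tori in \S\ref{secttori} follows \cite{AE} and \cite{GHK}. Degenerations with two components were classified by Friedman \cite{F84} in degree two. In degree four, they and their stable models were studied by Jones \cite{J}, so we claim no novelty for the Type II surfaces in Table~\ref{table2} as such. The two kinds of smoothings of a simple elliptic singularity of degree $8$, which underlie part (5), are classical (see \cite{LW}). The passage from affine polygons to anticanonical pairs is due to Symington \cite{Sy}, and was developed by Engel--Friedman \cite{EF}. Our use of it is guided by the mirror symmetry picture of Gross, Hacking, Keel, Siebert and Yu, established for log Calabi--Yau surfaces in \cite{AAB}.

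We do not list the Type III components for $d\ge6$, and we do not know whether the bound $4$ in part (2) is attained.

\subsection*{Organization}
Section~\ref{sectreview} reviews Kulikov surfaces, and Section~\ref{sectanti} treats polarized anticanonical pairs. Parts (1) and (5) are proved in Sections~\ref{secttype2} and~\ref{sectbb}. Parts (2) and (4) are proved in Section~\ref{secttype3}, and part (3) in Section~\ref{sectfour}.

\section{Review of Kulikov surfaces and their stable models}\label{sectreview}

We work over $\bC$. As in \cite{La}, a point of $\oP_d$ is a pair $(X,H)$ that deforms to a point of $\calP_d$ and such that $\omega_X\cong\mathcal O_X$, the divisor $H$ is ample and Cartier, and $(X,\epsilon H)$ is slc for small $\epsilon>0$. We give $\oP_d$ its reduced structure.

\subsection{Lattices and periods}
An \emph{anticanonical pair} $(V,D)$ is a smooth rational surface with a curve $D\in|-K_V|$ that is smooth or a cycle of rational curves. A blow-up at a node of $D$ is a \emph{corner} blow-up, and one at a smooth point of $D$ is an \emph{interior} blow-up. Suppose $D$ is a cycle of length $s$. Then some corner blow-up of $(V,D)$ is obtained from a toric pair by $Q(V)=12-K_V^2-s$ interior blow-ups \cite[\S2]{F15}. We call this a \emph{toric model}, and $Q(V)$ the \emph{charge}.

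A \emph{Kulikov surface} $X_0=\bigcup V_i$ is a simple normal crossing surface of one of two kinds. In Type II it is a chain of two rational ends and elliptic ruled middle components, glued along copies of an elliptic curve $E$. In Type III it is a union of rational surfaces with dual complex $S^2$. In both cases the double curves $D_{ij}\subset V_i$ add up to $-K_{V_i}$. They satisfy the triple point formula: $D_{ij}^2+D_{ji}^2$ is $0$ in Type II and $-2$ in Type III.

Let $\tL\subset\bigoplus H^2(V_i,\bZ)$ consist of the classes with equal degrees on $D_{ij}$ and $D_{ji}$ for all $i,j$. Let $\Xi\subset\tL$ be spanned by the classes $\xi_i=\sum_j(D_{ji}-D_{ij})$, and put $\Lambda=\tL/\Xi$. We use the following facts from \cite{F83,F84,FS}; see \cite[\S\S3--4]{AE}.
\begin{itemize}
\item In Type III, $\Lambda$ is even of signature $(1,18)$, and $\sum Q(V_i)=24$.
\item In Type II, $\Lambda\cong\II_{1,17}$. For a smoothing of $X_0$ it equals $J^\perp/J$, where $J$ is the isotropic plane in the $K3$ lattice defined by the monodromy.
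\item There is a period homomorphism $\psi$ from $\tL$ to $\Pic^0E$ in Type II, and to $\bC^*$ in Type III. Its kernel is $\Pic X_0$. The surface $X_0$ is $d$-semistable if and only if $\psi$ factors through $\Lambda$.
\end{itemize}

\subsection{Nef models}
\begin{definition}
A \textbf{nef model} of degree $d$ is a $d$-semistable Kulikov surface $X_0$ with a nef line bundle $L$ such that $L^2=d$ and $L$ is primitive in $\Pic X_0/\Xi$.
\end{definition}

If $L$ is $e$ times a primitive vector of $\Lambda$, the last condition says that $\psi(L/e)$ has order exactly $e$.

\begin{theorem}\label{thmknown}
Let $X_0$ be a $d$-semistable Kulikov surface, and let $L$ be a nef line bundle on it with $L^2>0$.
\begin{itemize}
\item[i)] (\cite{F83,FS}, \cite[\S7]{AE}) There is a Kulikov degeneration with central fiber $X_0$ to which $L$ extends. The extension is primitive on the general fiber if and only if $(X_0,L)$ is a nef model.
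\item[ii)] (\cite{SB}) The multiples $nL$, $n\ge4$, define a crepant birational morphism from this degeneration to a threefold with canonical singularities. On the central fiber it gives $\varphi\colon X_0\to X$, where $X$ is slc, $\omega_X\cong\mathcal O_X$, and $L$ descends to an ample line bundle.
\item[iii)] (\cite[Thm.~2.11]{La}) After a base change, every arc in $\oP_d$ with generic point in $\calP_d$ and center in the boundary arises in this way.
\end{itemize}
\end{theorem}

We call $(X,L)$ the \emph{stable model}. The group $H^0(X,L)$ surjects onto $H^0(C,L)$ for every lc center $C$, by the vanishing theorem \cite[Thm.~1.11]{Fu}. The minimal centers are points or smooth curves of genus at most one. Hence a general $H\in|L|$ contains no lc center, and a nef model gives points $(X,H)\in\oP_d$.

Canonical singularities are rational, so $H^i(X_0,nL)=H^i(X,nL)=0$ for $i,n>0$. Therefore nefness is open in families of $d$-semistable surfaces, the stable models form flat families, and sections of $L$ extend. In particular, an irreducible family of nef models sweeps out an irreducible locus in $\oP_d$.

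The polar divisor of the $2$-form on the minimal resolution of a normalized component of $X$ is a cycle in Type III, and consists of copies of $E$ in Type II. So the type and $j(E)$ depend only on $X$. The following consequence is standard (compare \cite[\S3]{AET}).

\begin{lemma}\label{lemextend}
The forgetful map extends to a morphism from the normalization of $\oP_d$ to $\BB$. It sends Type II pairs to Type II curves and Type III pairs to Type III points.
\end{lemma}
\begin{proof}
The closure of the graph has connected fibers over the normalization, and each point of a fiber is a limit along an arc. By Theorem~\ref{thmknown}(iii), this limit is a Type III point if $X$ is of Type III. Otherwise it is a point of a Type II curve with invariant $j(E)$. So the fibers are finite, and Zariski's main theorem applies.
\end{proof}

In particular the Type III locus is closed.

\section{Polarized anticanonical pairs}\label{sectanti}

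A \emph{polarized pair} $(V,D;L)$ is an anticanonical pair with a big and nef class $L$. It is \emph{relatively minimal} if $L$ is positive on every $(-1)$-curve. We put
$$n=L^2,\qquad b=L.D,\qquad k=K_V^2.$$
Then $b\equiv n \pmod 2$ and $0\le b\le n+2$ (see \cite[\S3.1]{La}, which also contains the next lemma). By the Hodge index theorem, $b=0$ implies $k<0$.

\begin{lemma}\label{lemadjoint}
Let $(V,D;L)$ be relatively minimal with Picard number $\rho(V)\ge3$. Then $L'=L-D$ is nef. Consequently $b\le n$, with equality only if $L=D$, and $\rho(V)\le10+n-2b$.
\end{lemma}
\begin{proof}
Otherwise $K_V+L$ is negative on a $K_V$-negative extremal ray. Since $\rho(V)\ge3$, this ray is spanned by a $(-1)$-curve, which must be orthogonal to $L$. The inequalities say that $L'.L\ge0$ and $L'^2\ge0$.
\end{proof}

With $n'=L'^2$ and $b'=L'.D$ we have
\begin{equation}\label{eqadjoint}
n=n'+b+b',\qquad k=b-b'.
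\end{equation}
If $n'=0$ and $L'\ne0$, then $b'=L'.L>0$, so $L'$ is a multiple of the fiber of a ruling.

\subsection{Symbols}
\begin{definition}\label{defsymbol}
A \textbf{symbol} is one of the following.
\begin{itemize}
\item[i)] A sequence of integers $(a;m_1,\dots,m_r)$ with $r\ge0$ and $m_1\ge\dots\ge m_r\ge1$ such that, setting $m_i=0$ for $i>r$,
$$a\ge m_1+m_2+m_3,\quad a>m_1+m_2,\quad n:=a^2-\textstyle\sum m_i^2>0,\quad b:=3a-\sum m_i\ge0.$$
It denotes the class $a\ell-\sum m_ie_i$ on a blow-up of $\bP^2$, and $k:=9-r$.
\item[ii)] A bidegree $[p,q]$ on $\bP^1\times\bP^1$ with $p\ge q\ge1$. Here $(n,b,k):=(2pq,2p+2q,8)$.
\end{itemize}
\end{definition}

The following normal form is classical (see \cite{H}).

\begin{lemma}\label{lemsymbol}
Assume that $D$ is smooth and that $V$ has no $(-2)$-curves. Then $(V,D;L)$ is a relatively minimal polarized pair if and only if $L$ is given by a symbol in some model of $V$. The symbol is unique.
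\end{lemma}
\begin{proof}
The case $V=\bP^1\times\bP^1$ is clear. Otherwise choose a plane model in which $a$ is minimal. Quadratic transformations give $a\ge m_1+m_2+m_3$, and the other conditions follow from the hypotheses on $L$.

Conversely, a symbol is a non-negative combination of the nef classes $\ell$, $\ell-e_1$, $2\ell-e_1-e_2$ and of the classes $D+e_{i+1}+\dots+e_r$ for $i\ge3$. It is non-negative on $D$ and positive on each $e_i$, so it is nef. If $r\ge3$, its degree on any other $(-1)$-curve is at least $m_3$. If $r\le2$, the only other possible $(-1)$-curve is $\ell-e_1-e_2$, on which it is positive.

Finally, two plane models differ by an element of the Weyl group \cite{H}, and a symbol lies in the fundamental chamber.
\end{proof}

\begin{lemma}\label{lemlist}
The symbols with $n\le4$ are:
\begin{itemize}
\item for $b=n+2$: $(1)$, $[1,1]$, $(2;1)$, $(2)$, $[2,1]$;
\item for $b=n$: $(3;1^{9-n})$;
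\item for $b=n-2\ge0$: $(4;2,1^{12-n})$ and $(6;2^8,1^{4-n})$;
\item for $(n,b)=(4,0)$: $(5;3,1^{12})$, $(4;1^{12})$, $(6;2^7,1^4)$, $(7;3,2^9)$, $(9;3^8,2,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
The first line is the case $\rho(V)\le2$. Otherwise $n'+b'=n-b$ is $0$, $2$ or $4$. Thus $L'$ is $0$, a fiber, twice a fiber, or the pull-back of a symbol with $(n',b')$ equal to $(1,1)$, $(1,3)$, $(2,2)$ or $(3,1)$. The value $(4,0)$ would give $b=k=0$. In each case $k=b-b'$ determines the number of further blow-ups, and $L=L'+D$.
\end{proof}

\begin{lemma}\label{lemeight}
Let $d$ be even. A relatively minimal polarized pair with $k=-8$ and $n=d$ exists if and only if $d\ge8$ and $d\ne10$. In that case there is a symbol with these invariants.
\end{lemma}
\begin{proof}
By \eqref{eqadjoint}, $b'\ge8$ and $d=n'+2b'-8$. If $n'=0$, then $b'$ is even, so $4\mid d$ and $d\ge8$. If $n'>0$, then $n'\ge b'-2$, so $d\ge14$. Conversely, the following symbols have $r=17$:
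\begin{align*}
&(a;a-2,1^{16}),\ a\ge7,&&n=4a-20;&&(7;4,2,1^{15}),&&n=14;\\
&(a;a-4,2^2,1^{14}),\ a\ge7,&&n=8a-38;&&(a;a-4,2^6,1^{10}),\ a\ge9,&&n=8a-50.
\end{align*}
They give every even $n\ge8$ except $10$.
\end{proof}

\subsection{An exponential bound}
Every polarized pair is obtained from a pair on $\bP^2$ or $\bF_a$ by corner and interior blow-ups. Its \emph{presentation} records the initial surface, the classes of its boundary components, the nodes and components that are blown up, and the class $L$.

\begin{lemma}\label{lemcount}
There is a constant $C$ such that $C^n$ presentations suffice for all relatively minimal polarized pairs of degree $n$.
\end{lemma}
\begin{proof}
Let $u(n)$ be the number needed, and put $u(0)=1$. The pairs with $\rho(V)\le2$ need polynomially many. For the others, \eqref{eqadjoint} gives $n'<n$ and $\rho(V)\le10+n-n'$.

Contract $(-1)$-curves orthogonal to $L'$ as long as possible. If $n'>0$, we reach a relatively minimal pair of degree $n'$. If $n'=0$, we reach $\bP^2$ or $\bF_a$, and $L'$ is $j$ times a fiber with $0\le j\le n/2$. Here $a\le j+2$, because $L'+D$ is nef. So there are polynomially many possibilities with $n'=0$.

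To recover $V$, we specify a plane binary forest for the corner blow-ups, and the number of interior blow-ups on each component. As $D$ has at most $\rho(V)+2$ components, the number of choices is at most exponential in $n-n'$. Hence $u(n)\le\sum_{n'<n}C_0^{\,n-n'}u(n')$ for some constant $C_0$, and $u(n)\le(2C_0)^n$.
\end{proof}

\section{Classification of the Type II components}\label{secttype2}

\begin{definition}\label{deftype}
A \textbf{numerical type} of degree $d$ is one of the following:
\begin{itemize}
\item[(A)] an unordered pair of symbols with $n_1+n_2=d$, $b_1=b_2$ and $m=k_1+k_2\ge0$;
\item[(B)] a symbol with $n=d$, $b=0$ and $k\ge-9$;
\item[(C)] a symbol with $n=d$, $b>0$ and $k\ge-8$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thmtype2}
Each numerical type $\tau$ of degree $d$ determines a Type II boundary component $Z_\tau$ of $\oP_d$, as described in Table~\ref{table1}. Every Type II component arises from exactly one $\tau$.
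\end{theorem}

We first remove the elliptic ruled components.

\begin{lemma}\label{lemchain}
A Type II nef model $V_0\cup\dots\cup V_r$ with $r\ge2$ is a limit of nef models $V'\cup V_2\cup\dots\cup V_r$ with the same $\Lambda$, $\psi$ and $L$.
\end{lemma}
\begin{proof}
Contract the components of fibers of $V_1$ that miss $V_0$. By $d$-semistability the result is $\bP(\mathcal O_E\oplus N_{E/V_0})$, the exceptional divisor of the blow-up of $V_0\times\bA^1$ along $E\times0$. In that threefold, blow up constant sections of the strict transform of $E\times\bA^1$, one for each contracted curve. We obtain a family $\mathcal V\to\bA^1$ with central fiber $V_0\cup V_1$ and smooth rational general fiber $V'$. Glue $(V_2\cup\dots\cup V_r)\times\bA^1$ to it along $E\times\bA^1$.

The group $\Pic(V_0\cup V_1)$ is freely generated by $\Pic V_0$, by $\mathcal O_{\mathcal V}(V_0)$ and by the exceptional curves. So it equals $\Pic\mathcal V$, and its quotient by $\mathcal O_{\mathcal V}(V_0)$ is $\Pic V'$. Line bundles on $E\times\bA^1$ are constant. Hence $L$ extends, and $\Lambda$ and $\psi$ do not change.
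\end{proof}

A \emph{flop} of a Type II surface contracts a $(-1)$-curve and blows up the corresponding point of the neighboring component. If the curve is orthogonal to $L$, the flop changes neither $(\Lambda,\psi,L)$ nor the stable model.

\begin{proof}[Proof of Theorem~\ref{thmtype2}]
\emph{Step 1: irreducible families.} By Lemma~\ref{lemchain}, the nef models $X_0=V_1\cup_EV_2$ sweep out a dense subset of the Type II locus. Fix plane or quadric models of $V_1$ and $V_2$, regarding $\bF_2$ as a specialization of $\bF_0$. Fix also the class $L$, and let $e$ be its divisibility in $\Lambda$.

The surface is given by $E$ and the restriction map $\Pic V_1\oplus\Pic V_2\to\Pic E$, up to translation. This is the same as $E$ together with $\psi\in\Hom(\Lambda,\Pic^0E)$. The pairs $(E,\psi)$ for which $\psi(L/e)$ has order $e$ are fibered over the modular curve $Y_1(e)$ with fiber $E^{17}$. So they form an irreducible family. No class of square $-2$ is a rational multiple of $L$, so a very general member has no $(-2)$-curves.

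\emph{Step 2: the three cases.} Take such a member, and apply Lemma~\ref{lemsymbol}. Suppose that $L_1$ and $L_2$ are both big. Contracting the $(-1)$-curves orthogonal to $L$ gives two symbols. By the triple point formula we contract $m=k_1+k_2$ curves, and by flopping we see that their distribution between $V_1$ and $V_2$ does not matter. This is case (A).

Otherwise say $L_2^2=0$. After flops, $(V_1,E;L_1)$ is relatively minimal, and $K_{V_2}^2=-k$. If $b=0$, then $K_{V_2}^2>0$ and so $L_2=0$. This is case (B), and $X$ has a simple elliptic singularity of degree $-k$. If $b>0$, then $L_2=\frac b2f$ for a ruling $f$. This is case (C), and $X$ is obtained from $V_1$ by folding $E$ along $|f|$.

Conversely, Step 1 and Lemma~\ref{lemsymbol} produce nef models of every numerical type. In cases (B) and (C), the deformation class of $(V_2,L_2)$ is determined by the symbol unless $k=-8$. In that case $V_2$ is $\bF_0$ or $\bF_1$.

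\emph{Step 3: the case $k=-8$.} We show that both choices give the same locus. Write $L_2=\frac b2f$ for a ruling $f$, also when $b=0$. Embed $E$ in the other surface $V_2'$ so that $f|_E$ and $K|_E$ do not change. This determines the restriction to $E$ of a section class $\sigma$ up to $2$-torsion. The surface $X_0'=V_1\cup V_2'$ is $d$-semistable, carries $L$, and has the same stable model.

It remains to check primitivity. Suppose that $L+j\xi_1=pM$ in $\Pic X_0'$, with $p$ prime. If $p\mid j$, then $L$ is divisible by $p$ on $X_0'$. This is a condition on $V_1$ and $f|_E$ only, so it would hold on $X_0$ too. Thus $p\nmid j$. Intersecting with $f$ shows that $p=2$ and that $M.f$ is odd. Changing $\sigma|_E$ by a point of order two then makes $\psi(L/2)$ nontrivial. So $X_0'$ is a nef model for a suitable choice.

Thus each $\tau$ gives one irreducible closed set $Z_\tau$, and these sets cover the Type II locus.

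\emph{Step 4: dimensions.} Up to finite ambiguity, $X$ is equivalent to $j(E)$ together with the restriction of $\psi$ to the following sublattice of $\tL$:
\begin{itemize}
\item in case (A), the classes orthogonal to the $m$ contracted curves, of rank $19-m$;
\item in case (B), the lattice $E^\perp\subset\Pic V_1$, of rank $9-k$;
\item in case (C), the classes $(\alpha,\frac12(\alpha.E)f)$, of rank $10-k$.
\end{itemize}
This sublattice contains $L$, and it meets $\Xi$ only in case (A) with $m=0$. So the number of moduli of $X$ is its rank, minus one in that case. The group $\Aut^0(X,L)$ preserves a line bundle of nonzero degree on $E$, and so fixes $E$ pointwise. It is trivial because $H^0(T_V(-E))=H^0(\Omega^1_V)=0$. Hence $H$ adds $g$ moduli.

\emph{Step 5: no inclusions.} The general member of $Z_\tau$ determines $\tau$. So it suffices to show that $Z_\tau\subset Z_{\tau'}$ implies $\dim Z_{\tau'}\le\dim Z_\tau$.

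In cases (A) and (C), the general $X\in Z_\tau$ has only normal crossings and pinch points. Their deformations have the forms $xy=h(z)$ and $x^2=y^2z+ay+h(z)$. These have only ADE singularities, unless $h=0$ and $a=0$. As the double curve is irreducible, nearby boundary surfaces are locally trivial deformations of $X$. So $\tau'$ belongs to the same case, with the same $m$ or $k$.

In case (B), $X$ is normal, so $\tau'$ is also in case (B). The degree of a simple elliptic singularity cannot increase under deformation. Indeed, it equals the multiplicity if it is at least $2$. Among double points, degree $1$ is characterized by a nonzero cubic term after splitting off a square. Thus $-k'\le-k$.
\end{proof}

Together with Lemma~\ref{lemlist}, this gives the fifteen Type II entries of Table~\ref{table2}.

\section{The map to the Baily--Borel compactification}\label{sectbb}

A Type II curve of $\BB$ determines the pair $(\Lambda,L)=(J^\perp/J,L)$ up to isometry. Part (5) comes down to whether the stable model determines this pair.

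\begin{proposition}
If $d\ge8$ and $d\ne10$, the forgetful map has no continuous extension to $\oP_d$.
\end{proposition}
\begin{proof}
Take a symbol $(a;m_1,\dots,m_{17})$ from Lemma~\ref{lemeight}. By Step 3 above, a general pair $(X,H)$ of this type has two smoothings, with $V_2=\bF_0$ and $V_2=\bF_1$ respectively. Let $\sigma$ be the section of square $0$, respectively $-1$. Consider the following roots of $\Lambda$:
$$r_0=\ell-e_1-e_2-e_3,\qquad r_i=e_i-e_{i+1}\ (1\le i\le16),\qquad r_{17}=f+e_{16}+e_{17},$$
together with $r_{18}=\sigma-f$ for $\bF_0$, and $r_{18}=\sigma+e_{17}$ for $\bF_1$.

In both cases the Dynkin diagram is a chain of $17$ vertices, with one more vertex attached to the third and one to the fifteenth. This is Vinberg's diagram of the simple roots of $\II_{1,17}$ \cite{V}, and those roots generate the lattice. So the $r_i$ are the simple roots of a Weyl chamber. All $L.r_i$ are non-negative, and hence $\sum_iL.r_i$ is an invariant of $(\Lambda,L)$.

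The numbers $L.r_i$ for $i\le17$ agree in the two cases. But $L.r_{18}$ is $b/2$ for $\bF_0$ and $b/2+m_{17}$ for $\bF_1$. So two arcs with the same limit in $\oP_d$ have limits on different Type II curves.
\end{proof}

\begin{proposition}
If $d\in\{2,4,6,10\}$, the forgetful map extends continuously to $\oP_d$.
\end{proposition}
\begin{proof}
The normalization map is a topological quotient. So it suffices to show that the morphism of Lemma~\ref{lemextend} is constant on its fibers. Since $d/2$ is squarefree, Scattone's results \cite[\S\S4--5]{Sc} apply: there is one Type III point, and each Type II curve is the $j$-line and is determined by $(\Lambda,L)$. We must therefore show that a Type II stable model $X$ determines $(\Lambda,L)$.

Let $X_0$ be a nef model of $X$. A middle component with $L^2=0$ has $L.f=0$ for its ruling $f$. Otherwise $\varphi$ would map it onto a curve with irrational fibers, which is impossible for canonical singularities. Deleting a $\bP^1$-bundle with $L.f=0$ from the chain preserves $(\Lambda,L)$. By such deletions, and flops of curves orthogonal to $L$, we arrange that:
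\begin{itemize}
\item[a)] every component with $L^2=0$ is an end of the chain;
\item[b)] on the neighbor of such an end, no $(-1)$-curve orthogonal to $L$ meets the common double curve.
\end{itemize}
The other components are blow-ups of the minimal resolutions of the components of $X$. The triple point formula gives the total number of blow-ups on each double curve between them. It also gives $K^2$ for each contracted end. As in Step 2, these data determine $(\Lambda,L)$, unless a contracted end, say $V_r$, has $K^2=8$.

In that case, apply Lemma~\ref{lemchain} until we reach a model $V'\cup_EV_r$. Then $V'$ has $k=-8$ and $n=d$. By Lemma~\ref{lemeight} it contains a $(-1)$-curve orthogonal to $L$. The limit of this curve has a component $C\subset V_{r-1}$ with $L.C=0$ and $C.E>0$. Then $C^2<0$, so $C$ is not a double curve, and it is a $(-1)$-curve. This contradicts b).
\end{proof}

\section{The Type III components}\label{secttype3}

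\subsection{Period tori}\label{secttori}
Let $(X_0,L)$ be a Type III nef model with stable model $X$. Let $(V_i,D_i;L_i)$ now denote the minimal resolutions of the normalized components of $X$. They are relatively minimal polarized pairs. A component of $D_i$ is a \emph{side} if $L_i$ is positive on it.

Orient the cycles using an orientation of the dual complex, and choose toric models. On each toric divisor, let $z$ be minus the primitive character selected by the orientation. The gluing of $X$ reverses the residue $dz/z$ of the $2$-form. So each double curve $e$ of $X$ comes either from two sides glued by $zz'=t_e$, or from one side folded by $z\mapsto t_e/z$.

The \emph{shape} of $X$ consists of the fans, the number of blown-up points on each toric divisor, the classes $L_i$, and the pattern of gluing and folding. An slc surface is determined by its normalization and gluing involution \cite[Prop.~5.3]{K}. Thus $X$ is determined by its shape, the numbers $t_e$, and the coordinates $z(p)$ of the blown-up points.

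Let $\oL\subset\bigoplus\Pic V_i$ consist of the classes with equal degrees on glued sides, even degree on folded sides, and degree zero on the other components of the $D_i$. A class $\alpha\in\oL$ has a degree $\alpha_e$ on each double curve $e$. Choose general divisors $A_e\subset e$ of these degrees. Extend $\alpha$ to $X_0$ by $\varphi^*A_e$ on the components that map onto $e$, and by zero on those that map to points. This embeds $\oL$ isometrically in $\tL$. Its image in $\Lambda$ contains $L$, and so is nondegenerate. We denote the image by
$$N=\oL/\rad\oL\ \subset\ \Lambda.$$

\begin{lemma}\label{lemtorelli}
The stable model $(X,L)$ is determined by its shape and by $\psi|_{N}$. It determines $\psi|_N$ up to countably many choices.
\end{lemma}
\begin{proof}
The period $\psi(\alpha)$ is the product, over the components $(V,D)$ of $X_0$, of the classes of $\alpha|_D-\varphi^*\sum A_e$ in $\Pic^0D=\bC^*$. Contracted components contribute $1$. On a toric surface, every line bundle restricts to the boundary as a divisor supported at the points $z=1$ \cite[\S2]{GHK}. Therefore, up to a global inversion,
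\begin{equation}\label{eqperiod}
\psi(\alpha)=\prod_pz(p)^{\alpha.E_p}\prod_et_e^{\alpha_e},
\end{equation}
where $E_p$ is the exceptional class over $p$. This proves the second assertion.

The product of the tori of the toric models acts by translations on the torus with coordinates $(z(p),t_e)$. A monomial is invariant exactly when its exponents are balanced on each fan. This holds exactly when they are the degrees of a class in $\oL$. So the characters \eqref{eqperiod} separate the orbits.
\end{proof}

The same description applies to $X_0$, if we treat all its double curves as glued sides. It gives an algebraic family of Kulikov surfaces over a torus that surjects onto $\Hom(\tL,\bC^*)$. Let $S$ be the connected component through $X_0$ of the subgroup $\psi(\Xi)=\psi(L)=1$. We write $Z(X_0,L)\subset\oP_d$ for the closure of the locus swept out by the nef models in $S$.

Exceptional curves deform, and relative minimality is an open condition. So the general stable model over $S$ has the same shape as $X$. The next proposition now follows from Lemma~\ref{lemtorelli}, since $S$ surjects onto a component of $\Hom(N/\bZ L,\bC^*)$, and countably many sets $Z(X_0,L)$ cover the Type III locus.

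\begin{proposition}\label{propstrata}
\begin{itemize}
\item[i)] Every Type III boundary component is of the form $Z(X_0,L)$.
\item[ii)] The set $Z(X_0,L)$ is determined by the shape of $X$ and by a connected component of $\Hom(N/\bZ L,\bC^*)$.
\item[iii)] If $\Aut(X,L)$ is finite, then $Z(X_0,L)$ has codimension $20-\rk N$.
\end{itemize}
\end{proposition}

\subsection{The codimension bound}
\begin{theorem}\label{thmcodim}
Let $Z=Z(X_0,L)$ be a Type III boundary component, and put $c=20-\rk N$.
\begin{itemize}
\item[i)] The codimension of $Z$ is $c$, and $c\le4$.
\item[ii)] The quadratic space $N_\bQ$ does not embed in $\II_{1,17}\otimes\bQ$.
\item[iii)] There is a family of stable pairs over an irreducible germ $(F,x)$ of dimension $c$ whose central fiber has the shape of $X$, and whose other fibers lie in $\calP_d$.
\end{itemize}
\end{theorem}
\begin{proof}
Torsion points are Zariski dense in $S$. So we may choose $X_0$ and $H$ with the following properties:
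\begin{itemize}
\item $\psi$ has finite order;
\item $\psi(\beta)\ne1$ for the finitely many roots $\beta\in\Lambda$ orthogonal to $L$;
\item $x=(X,H)$ lies on no other boundary component;
\item the map to the stack $Z$ from the space of divisors over $S$ is smooth at $(X_0,H)$.
\end{itemize}
Choose classes $\alpha_1,\dots,\alpha_{19-c}\in\oL$ in $\ker\psi$ that, together with $L$, give a basis of $N_\bQ$. By the second property, every curve on $V_i$ orthogonal to $L_i$ lies in $D_i$. Hence $\alpha_j+nL$ is nef for large $n$, and has the same null curves as $L$. By Theorem~\ref{thmknown}(ii), $\alpha_j$ descends to a line bundle on $X$.

Let $W$ be the normalization of a branch at $x$ of an \'etale chart of $\oP_d$, and let $\pi$ be the family over it. Each $\alpha_j$ extends as a cohomology class, and defines a section of the line bundle $R^2\pi_*\mathcal O$. This section vanishes where the class is that of a line bundle. The common zero locus $W'$ has dimension at least $g+c$ at $x$.

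A boundary point of $W'$ near $x$ comes from a nearby point of $S$, with period $\psi'$. There $\psi'(\alpha_j)=1$ for all $j$, and hence $\psi'|_N=\psi|_N$. By Lemma~\ref{lemtorelli} the point is a pair $(X,H')$. So the boundary of $W'$ has dimension $g'\le g$. Cutting by $g'$ general hypersurfaces through $x$, we find an irreducible germ $F\subset W'$ whose only boundary point is $x$, with
$$\dim F\ge c+g-g'.$$

By Lemma~\ref{lemextend} we have a map $F\to\BB$. It is finite, because $x$ is the only point mapping to the boundary. Let $T$ be the orthogonal complement of $L$ and the $\alpha_j$ in the cohomology of a nearby $K3$ surface. It has signature $(2,c)$. Let $Y^*$ be the Baily--Borel compactification of the associated arithmetic quotient. It is normal of dimension $c$ and finite over $\BB$, and its image contains the image of $F$.

It follows that $\dim F=c$ and $g'=g$. The second equality means that $\Aut(X,L)$ is finite, so $Z$ has codimension $c$. By the first, the image of $(F,x)$ equals the image of a germ $(Y^*,y)$. Hence $y$ is an isolated point of the boundary of $Y^*$.

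Suppose that $T$ contained an isotropic plane. By Witt's theorem every isotropic line would lie in one, and the boundary of $Y^*$ would have no isolated points. So $T_\bQ$ is the sum of a hyperbolic plane and an anisotropic form of signature $(1,c-1)$. Meyer's theorem gives $c\le4$. Finally, the $K3$ lattice is $U^{2}\oplus\II_{1,17}$. An embedding as in ii) would therefore give $U_\bQ^2\subset T_\bQ$, again by Witt's theorem.
\end{proof}

\subsection{Type III divisors}
In the examples below we check that $\Aut(X,L)$ is finite as follows. Its identity component acts on each toric model through the torus. It fixes pointwise each divisor that carries a blown-up point. It acts trivially on a component as soon as it fixes pointwise two divisors whose rays are not parallel.

\begin{proposition}\label{propexist}
For every even $d\ge4$, the space $\oP_d$ has a Type III boundary divisor.
\end{proposition}
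\begin{proof}
Take the strip with vertices $1,\dots,v$ and triangles $\{i,i+1,i+2\}$, and glue two copies along their boundary. This triangulates $S^2$, with $3v-6$ edges. The valences are $2,4,6,\dots,6,4,2$, or $2,2,2$ if $v=3$. We declare $s$ vertices to be special:
\begin{itemize}
\item none, where $s=0$ and $v\ge3$;
\item the vertex $2$, where $s=1$ and $v\ge4$;
\item the non-adjacent vertices $2$ and $v-1$, where $s=2$ and $v\ge6$.
\end{itemize}
At a special vertex put $\bP^1\times\bP^1$ with its toric boundary. At any other vertex, of valence $w$, put a del Pezzo surface of degree $w$ with a cycle of $w$ lines. Then blow up one point on each line that leads to a special vertex. The triple point formula holds.

Let $L$ be $0$ on the special components and $-K$ on the others. It is nef, lies in $\tL$, and is big on the non-special components. Also
$$L^2=2(3v-6-4s).$$
For $s=0,1,2$ this takes the values $6,12,\dots$, then $4,10,\dots$, then $8,14,\dots$. Choose a general period for which $(X_0,L)$ is a nef model.

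The lattice $\oL$ is the kernel of the restriction from $\tL$ to the special components. If the vertex $2$ is special, then $\xi_1$ and $\xi_2$ restrict to it as a fiber and as the canonical class. They vanish on the other special component. The same holds at the other end of the strip. Hence $\oL+\Xi$ has finite index in $\tL$, and $\rk N=19$.

The group $\Aut^0(X,L)$ acts trivially on the non-special components of valence at most $4$. At a vertex $i$ of valence $6$, the two edges to $i-1$ give non-parallel rays. Their divisors are fixed pointwise, either by induction on $i$ or because they carry blown-up points. So Proposition~\ref{propstrata}(iii) applies.
\end{proof}

There is no Type III component for $d=2$, by \cite[Thm.~7.1]{La}. This completes the proof of part (2).

\subsection{The number of components}
\begin{proof}[Proof of part (4)]
\emph{Upper bound.} Lemma~\ref{lemcount} bounds the number of numerical types. For Type III we use Proposition~\ref{propstrata}. The group $\Hom(N/\bZ L,\bC^*)$ has at most $\sqrt d$ components, so it suffices to count shapes.

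The degrees $n_i$ add up to $d$, and a presentation of a pair determines the combinatorics of a toric model. So Lemma~\ref{lemcount} leaves exponentially many choices for the ordered list of components. There are at most $\sum(n_i+2)\le3d$ sides, and we choose which of them are folded.

Each glued pair of sides corresponds to a path in the dual complex of $X_0$, and these paths have disjoint interiors. So the gluing is described by a connected planar map with at most $3d/2$ edges, together with a choice of first side at each vertex. There are exponentially many such maps \cite{T}.

\emph{Lower bound.} Stack $l\ge3$ triangles, joining consecutive ones as the opposite faces of an octahedron are joined. Cone off the two ends. This triangulates $S^2$ with $v=3l+2$ vertices, of valences $3$, $5$ and $6$. At a vertex of valence $w$, put a del Pezzo surface of degree $w$ with a cycle of $w$ lines.

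Let $A\in\tL$ be $-K$ on every component, so that $A^2=18l$. Choose a middle triangle of the stack. Its two edges at each of its vertices are opposite sides of a hexagon, and hence sections of a ruling. The three fibers define a nef class $G\in\tL$ with $G^2=0$ and $G.A=6$. On one of the two cubic surfaces, the orthogonal complement of the cycle is $D_4$, which represents every even number $\le0$.

Put $l=\lfloor d/11250\rfloor$. Choose $j\ge0$ and $\beta\in D_4$ with $-300<\beta^2\le0$ and
$$d=11250\,l+300j+\beta^2.$$
For any set $I$ of vertices, the class
$$L_I=25A+jG+\beta+\sum_{i\in I}\xi_i$$
has square $d$. On a line of any component, $\beta$ has degree greater than $-\sqrt{300\cdot4/3}=-20$, and $\sum_I\xi_i$ has degree at least $-2$. So $L_I$ is ample on a general nef model. Then $X=X_0$ and $N=\Lambda$. The group $\Aut^0(X,L_I)$ is trivial on the components of degree $3$ and $5$, and hence on all components, by passing across triple points. Thus $Z(X_0,L_I)$ is a divisor.

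This divisor determines the degrees of $L_I$ on the double curves, up to the at most $12v$ automorphisms of the triangulation. Let $\chi$ be the indicator function of $I$. On the edge shared by triangles $pqr$ and $pqr'$, the class $\sum_I\xi_i$ has degree $\chi(r)+\chi(r')-\chi(p)-\chi(q)$. So the degrees, together with the values of $\chi$ on one triangle, determine $I$. We obtain at least $2^v/(96v)$ distinct divisors.
\end{proof}

\section{Classification of the Type III components in degree four}\label{sectfour}

\begin{theorem}\label{thmfour}
The space $\oP_4$ has exactly two Type III boundary components. They are the two divisors in the last rows of Table~\ref{table2}.
\end{theorem}

Let $Z$ be a Type III component of $\oP_4$, and let $X$, $F$ and $c$ be as in Theorem~\ref{thmcodim}. We call a component of $X$ with $n=b=1$ a \emph{leaf}. It is a del Pezzo surface of degree one. Its only side has degree one, so it is glued to another component.

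\subsection{Reduction to two configurations}
\begin{lemma}\label{lemconfig}
The surface $X$ is either a del Pezzo surface of degree two with two leaves attached, or a plane with three leaves attached along a triangle.
\end{lemma}
\begin{proof}
The edges of a spanning tree of the components impose independent conditions on $\bigoplus\Pic V_i$. Since $\rk N\ge16$, we get $\sum(\rho(V_i)-1)\ge15$. Lemma~\ref{lemadjoint} gives $\rho(V)\le14$ if $n=4$. So $X$ is reducible, and every $b_i$ is positive. The same lemma gives:
$$\begin{array}{c|ccccccc}
(n,b)&(1,1)&(1,3)&(2,2)&(2,4)&(3,1)&(3,3)&(3,5)\\ \hline
\rho(V)-1&8&0&7&1&\le10&6&1
\end{array}$$
Here $(1,3)$ is the plane, $(2,2)$ is a del Pezzo surface, and $(2,4)$ is a quadric. Apart from the two stated configurations, four cases remain. We exclude them using Theorem~\ref{thmcodim}(ii).

\emph{A leaf and a component with $(n,b)=(3,1)$.} Here $m=k_1+k_2\ge0$. Blow up $m$ points on a side. Then $\xi=(D_1,-D_2)$ is isotropic, and $\oL$ maps isometrically to $\xi^\perp/\xi\cong\II_{1,17}$.

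\emph{Two leaves and two planes.} Here $N_\bQ\subset\bQ L\oplus E_{8,\bQ}^2$, which embeds.

\emph{Two leaves and a quadric.} Here $\oL$ lies in the sum of $E_8^2$ and a lattice of rank two. In terms of the bidegree $(x,y)$, the form on the latter is $2xy+2x^2$ or $2xy+x^2+y^2$, depending on the rulings to which the leaves are attached. Both forms map isometrically to $U_\bQ$.

\emph{A leaf, a plane and a del Pezzo surface $V$ of degree two.} The rank bound is now an equality. So every boundary component is a side, and all gluing conditions follow from two of them over $\bQ$. If the cycle on $V$ is irreducible, then $N_\bQ\subset\bQ L\oplus(E_8\oplus E_7)_\bQ$, which embeds.

Otherwise the cycle consists of two lines $D'$ and $D''$. They are not both glued to the plane, since that would be a third condition. So $D'$, say, is glued to the leaf and $D''$ to the plane. Take the class equal to $3L$ on the leaf, $D''-D'$ on $V$, and $-3L$ on the plane. It lies in $\oL$, is orthogonal to $L$, and has square $12$. This contradicts the signature of $\Lambda$.
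\end{proof}

Let $t\in\{2,3\}$ be the number of leaves. The cycle on the $i$-th leaf consists of its side and a chain of $p_i\ge0$ curves of square $-2$. If $t=2$, the two sides of the central component are separated by chains of $q_1$ and $q_2$ such curves. The double curves of $X$ are $t$ nodal curves through a single point $o$.

Put $Q=24-\sum Q(V_i)$. On a component with $s_i$ sides, the classes orthogonal to the rest of the cycle form a lattice of rank $Q(V_i)+s_i-2$. Hence $\rk\oL=\sum Q(V_i)-t-2$, and
\begin{equation}\label{eqc}
c=Q+t-2+\rk\rad\oL\ \ge\ Q.
\end{equation}
If $t=2$, then
\begin{equation}\label{eqQ}
Q=p_1+p_2+q_1+q_2-4.
\end{equation}

\subsection{The polygon of a smoothing}
We recall the integral affine structure on the dual complex of a Type III Kulikov surface \cite[\S2]{AET}. The star of a vertex is the fan of a toric model, with one $I_1$ singularity for each interior blow-up. That singularity may be slid along the ray of the blown-up divisor. A piecewise linear function on a star corresponds to a divisor supported on the cycle. Its bend along a ray is the degree of this divisor on the corresponding curve.

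Let $X_0$ be the nef model of a smoothing of $X$. Over each double curve $e$ of $X$ there is a chain of ruled components. It gives a path in the dual complex, of length $\kappa_e>0$, from a leaf to the central vertex. Cutting the sphere along these $t$ paths produces a disc $P$ with $2t$ edges.

The components at the ends of a path are blow-ups of the $V_i$. The ruled components become toric after corner blow-ups and contractions of interior $(-1)$-curves in fibers. Let $m_e$ be the number of interior blow-ups, on all these components, that lie over $e\setminus\{o\}$. Slide their singularities to the interior of the path. Slide those that lie over $o$ to the interior of $P$.

Now the edges of $P$ are straight. Its corners are the cones between consecutive sides in the fans of the $V_i$. The number of interior singularities of $P$ is $Q-\sum m_e$.

\begin{lemma}\label{lemarc}
There is a smoothing with $m_e\ge c-1$ for some $e$. For this smoothing, $P$ has at most one interior singularity.
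\end{lemma}
\begin{proof}
Choose $c-1$ points of $e\setminus\{o\}$. Near each, the family over $F$ has the form $uv=h(z,s)$, where $s\in F$ and $z=0$ at the point. The $c-1$ equations $h(0,s)=0$ hold on some arc in $F$ through $x$.

Along this arc, the resolved Milnor fiber at each chosen point is fibered in annuli over a disc, with at least one degenerate fiber. So its Euler number is positive. By A'Campo's formula \cite{AC}, it equals the Euler number of the part of the smooth locus of $X_0$ over the point. This is the number of interior blow-ups over the point. Thus $m_e\ge c-1$, and \eqref{eqc} gives the second assertion.
\end{proof}

The next lemma is the simplest case of Symington's construction \cite{Sy,EF}.

\begin{lemma}\label{lemmirror}
Let $P$ be an integral affine disc with locally convex, rational polygonal boundary. Assume that it has at most one singularity, which is interior and of type $I_1$. Let $(u_i)$ be a cyclic sequence of primitive inward covectors along $\partial P$ that contains the normals to the edges, and in which consecutive terms form bases.

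Then there is an anticanonical pair $(Y,\sum Y_i)$ with $u_{i-1}+u_{i+1}=-Y_i^2u_i$. Moreover, there is a nef class $\lambda=\sum h_iY_i$ with all $h_i>0$, such that $\lambda.Y_i$ is the length of the edge with normal $u_i$, or $0$ if there is none.
\end{lemma}
\begin{proof}
Without a singularity, $P$ is a convex plane polygon. We take its toric surface, and let $h_i$ be the support numbers with respect to an interior point.

Otherwise, the invariant covector gives an affine function $x$ on $P$ that vanishes at the singularity. It has no interior extremum, so its level sets are segments. Let $x_0>0$ be its maximum. Cut along the upper half of the line $x=0$. This develops $P$ onto a polygon $f_-(x)\le y\le f_+(x)$ around the origin, where $f_-$ is convex and $f_++\max(x,0)$ is concave.

Take the toric surface of the convex polygon $f_-\le y\le f_++\max(x,0)$, refining its fan to include the $u_i$ and $\pm dx$. Blow up an interior point of the divisor corresponding to $x=x_0$. Subtract $x_0$ times the exceptional curve from the polarization. This restores the self-intersection and the length that this divisor has in $P$, and it changes no other. The resulting class is $\sum h_iY_i$, where the $h_i$ are the support numbers with respect to the origin. It is nef, because it is non-negative on each $Y_i$. Finally, contract the auxiliary boundary components.
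\end{proof}

We apply this to the polygon of Lemma~\ref{lemarc}. At a corner containing $p$ curves of square $-2$, there is an integral covector with value $1$ on both primitive edge vectors. The two adjacent normals add up to $p+1$ times this covector. Let $(u_i)$ consist of the normals to the edges and these covectors, omitting the three corners that belong to the plane if $t=3$. The cycle on $Y$ is then
\begin{align*}
t=2:&\quad (S_1,B_1,S_1',C_1,S_2,B_2,S_2',C_2),\\
t=3:&\quad (S_1,B_1,S_1',S_2,B_2,S_2',S_3,B_3,S_3').
\end{align*}
Here $B_i^2=-p_i-1$ and $C_i^2=-q_i-1$. We have $\lambda.S_e=\lambda.S_e'=\kappa_e$, and $\lambda$ vanishes on the $B_i$ and $C_i$. We claim that
\begin{equation}\label{eqtriple}
S_e^2+S_e'^2=m_e-2.
\end{equation}

The covectors adjacent to $S_e$ and $S_e'$ define two piecewise linear functions near the path, one from each end. Each has slope $1$ along the path, away from its end. At that end it corresponds to the divisor $D_i$ on a del Pezzo component, or to a line on the plane. So its bend across the path is $1$ there. Passing one of the $m_e$ singularities lowers this bend by one. The sum of the two functions is constant on the path, and thus has bend $2-m_e$. Its slopes on the two banks are $-S_e^2$ and $-S_e'^2$. This proves \eqref{eqtriple}.

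\subsection{Proof of Theorem~\ref{thmfour}}
\emph{The codimension is one.} Suppose that $S_e^2\ge0$. Then $|S_e|$ is base point free and has positive dimension. The components of the cycle disjoint from $S_e$ form a connected chain $R$, so some member of $|S_e|$ contains $R$. But $R$ contains $S_e'$ and at least one other curve of positive degree. Hence $\kappa_e=\lambda.S_e\ge\lambda.R>\kappa_e$, which is absurd. The same applies to $S_e'$. By \eqref{eqtriple}, all $S_e$ and $S_e'$ are $(-1)$-curves and all $m_e$ vanish. Lemma~\ref{lemarc} gives $c=1$, and so $Q\le1$.

\emph{The case $t=3$ does not occur.} The divisors $S_1'+S_2$ and $S_2'+S_3$ are disjoint and have square zero. So they are proportional, by the Hodge index theorem. But $B_1$ meets only the first.

\emph{The case $t=2$.} Contract the four curves $S_e$, $S_e'$. The images of $B_1,C_1,B_2,C_2$ form a cycle with self-intersections
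$$(1-p_1,\ 1-q_1,\ 1-p_2,\ 1-q_2).$$
The image of $\lambda$ has degree $\kappa_1+\kappa_2$ on both $C_1$ and $C_2$. Its coefficients are positive, so $1-q_1$ and $1-q_2$ have the same sign.

They are not both positive, because $C_1$ and $C_2$ are disjoint. If both were negative, \eqref{eqQ} would give $p_1+p_2\le1$. Then $B_1$ and $B_2$ would be disjoint curves of non-negative square, one of them of positive square. This contradicts the Hodge index theorem. Hence $q_1=q_2=1$.

The cycle on the central component is now $(-1,-2,-1,-2)$. Let $D'$ and $D''$ be its sides, glued to the first and second leaf. Take the class equal to $L$ on the first leaf, $D''-D'$ on the central component, and $-L$ on the second leaf. It lies in $\oL$, has square $1-2+1=0$, and is orthogonal to $L$. So it lies in the radical. By \eqref{eqc} we get $Q=0$, and by \eqref{eqQ}
$$\{p_1,p_2\}=\{1,1\}\quad\text{or}\quad\{0,2\}.$$

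\emph{Uniqueness.} We use a theorem of Looijenga \cite[Thm.~I.1.1]{Lo}. A pair whose cycle has length $s\le4$ and self-intersections at most $4-s$ is an interior blow-up of a standard pair. For $s=1,2,3,4$ the standard pair is, respectively, a nodal plane cubic, two $(1,1)$-curves on $\bP^1\times\bP^1$, a triangle in $\bP^2$, or the toric boundary of $\bP^1\times\bP^1$. Each of these admits all dihedral symmetries of its cycle. So $\{p_1,p_2\}$ determines the shape of $X$. A vector of square $4$ in an even lattice is primitive, so $\Hom(N/\bZ L,\bC^*)$ is connected. By Proposition~\ref{propstrata}(ii), each case gives at most one component.

\emph{Existence.} The case $\{1,1\}$ is the divisor of Proposition~\ref{propexist} with $v=4$ and $s=1$.

For $\{0,2\}$, let $P$ be the polygon with vertices $(0,0)$, $(3,0)$, $(2,2)$, $(0,3)$. Its corners have $p=0,1,2,1$, and its four edges give $(-1)$-curves in $Y$. Choose a unimodular triangulation of $P$ containing the diagonal $x=y$. Glue the boundary by the reflection in this diagonal.

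At the corners put the two leaves and the central component, with the corner blow-ups prescribed by the triangulation. At each interior lattice point put the toric surface of its star. At each of the two remaining vertices put a toric surface whose fan is the union of the two half-stars. These are glued up to a shear, which we choose successively along the path so that the triple point formula holds. On the last edge of each path the formula then holds too, by the computation that proved \eqref{eqtriple}.

Let $L$ be the pull-back of $-K$ on the three del Pezzo components, a fiber on the two ruled components, and $0$ on the others. For a general period with $\psi(\Xi)=\psi(L)=1$, this is a nef model of degree $4$ with the required stable model. The lattice $N$ contains $L$ and the orthogonal complements of the three cycles, which are negative definite of ranks $8$, $4$ and $6$. So $\rk N=19$. Each of the three pairs has blown-up points on non-parallel rays, so $\Aut(X,L)$ is finite. By Proposition~\ref{propstrata}(iii) we obtain a divisor. \qed

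Together with Theorem~\ref{thmtype2} and Lemma~\ref{lemlist}, this proves part (3) of the Main Theorem.

\end{document}
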